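\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[in]{fullpage}
\usepackage[colorlinks,final]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}

\begin{document}

\title[Bell inequalities and positivity]{Bell inequalities for Koszul algebras and positivity of Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stochastic processes which Polishchuk and Positselski attached to Koszul algebras are not dense among stationary one-dependent $0$--$1$ processes. Equivalently, their positivity conditions do not describe the Hilbert series of Koszul algebras even asymptotically. The obstruction is a new family of inequalities of Bell type. It appears in global dimension three, which is the smallest possible value.
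\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Summary of results}

A basic problem about Koszul algebras is to describe their Hilbert series $H_A(t)=\sum_k\dim(A_k)t^k$. The best known restriction is that the series $1/H_A(-t)$ has nonnegative coefficients, since it is the Hilbert series of the Koszul dual algebra. Polishchuk and Positselski \cite[Ch.~7]{PP} found a much larger system of positivity conditions, the \emph{Koszul inequalities}, with one inequality for each binary word. Together these say that the coefficients of the normalised Hilbert series
\[
h_A(t)=H_A(t/n),\qquad n=\dim A_1,
\]
are the probabilities of runs of ones in a stationary one-dependent $0$--$1$ process. A probabilistic account of this construction is given in \cite[Sec.~4]{BDF}.

One obtains three closed sets of power series, or of processes,
\[
\calB\subseteq\calK\subseteq\calO .
\]
Here $\calO$ consists of all solutions of the Koszul inequalities, that is, of all stationary one-dependent processes. The set $\calK$ is the closure of the set of normalised Hilbert series of Koszul algebras. The set $\calB$ is defined in the same way from PBW algebras, and is also the closure of the set of two-block factors of independent sequences. The work of Aaronson, Gilat, Keane and de Valk \cite{AGKV} shows that one-dependent processes go beyond two-block factors. The construction of Polishchuk and Positselski leaves open the question of whether Koszul algebras fill this gap: is $\calK=\calO$? A positive answer would mean that every closed condition satisfied by the normalised Hilbert series of all Koszul algebras follows from the Koszul inequalities.

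Earlier results on the limits of numerical tests concern different questions. Positselski \cite{Pos} and Roos \cite{Roos} found non-Koszul algebras that satisfy $H_A(t)H_{A^!}(-t)=1$, and Piontkovskii \cite{Pio} showed that the pair of series $H_A$, $H_{A^!}$ does not determine whether $A$ is Koszul. These results do not exclude any series. For a small fixed number of generators, some series are excluded by classification, see \cite{IS,PP}. This says nothing about $\calK$, whose definition allows the number of generators to grow.

We prove that $\calK\neq\calO$. We first establish new inequalities which hold on $\calK$ (Theorem~\ref{th:Bell}). From them we deduce that a Koszul algebra of global dimension three, over any field, with Betti numbers $1,n,a,b$ satisfies
\[
b\le\frac{na}{4}-\frac{a^3}{64n^3}
\]
(Theorem~\ref{th:cubic} and Corollary~\ref{cor:main}). The Koszul inequalities allow $b=na/4$ whenever $a\le n^2/4$. For example, the polynomial
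\[
1+4t+4t^2+4t^3
\]
passes all the positivity tests, but its normalisation is not a limit of normalised Hilbert series of Koszul algebras. There is no such polynomial of degree two.

We complement this by showing that $\calK$ is not described by two-block factors either (Theorem~\ref{th:block}). For $\mathcal X$ equal to one of our three sets, let $\beta_{\mathcal X}(\alpha)$ be the largest $\beta$ such that $1+t+\alpha t^2+\beta t^3\in\mathcal X$. Our results give
\[
\beta_\calB(\alpha)<\beta_\calK(\alpha)<\beta_\calO(\alpha)=\frac\alpha4\qquad\text{for every }0<\alpha\le\frac14 .
\]

The proof of the new inequalities uses two ideas from the study of Bell's theorem \cite{Bell,CHSH}. One is to regard the outer variables of a chain as measurement settings, as in the work of Fritz \cite{Fritz}. The other is to attach several independent copies of a source to one site, as in the inflation technique of Wolfe, Spekkens and Fritz \cite{WSF}. In our situation the copies need not have a joint probability distribution, and we work with dimensions of subspaces instead.

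\subsection*{Plan of the paper}

Section~\ref{sec:recall} collects the definitions and the known results that we use. The new inequalities are proved in Section~\ref{sec:Bell}, and applied in Section~\ref{sec:cubic} to show that $\calK\ne\calO$. In Section~\ref{sec:block}, we construct Koszul algebras whose processes lie outside $\calB$.

\section{Koszulness and its numerical consequences}\label{sec:recall}

All algebras are associative, graded and connected, and are generated by a nonzero finite-dimensional space of elements of degree one. The ground field is arbitrary, and may vary from one algebra to another. We write $x_+=\max(x,0)$. A \emph{word} is a finite, possibly empty, sequence of zeros and ones, and $\bar w$ denotes the word $w$ read backwards.

\subsection{Distributivity}

We describe a quadratic algebra $A$ by the space $V=A_1^*$ and the subspace $S=A_2^*\subseteq V\otimes V$, which is the annihilator of the space of relations. Every subspace of $V\otimes V$ arises in this way. For $1\le i\le m$, put
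\[
S_i=V^{\otimes(i-1)}\otimes S\otimes V^{\otimes(m-i)}\subseteq V^{\otimes(m+1)} .
\]
Then $A_{m+1}^*=S_1\cap\dots\cap S_m$.

\begin{definition}[Adapted basis]
Let $T_1,\dots,T_m$ be subspaces of a finite-dimensional vector space. A basis of that space is \emph{adapted} to them if each $T_i$ is spanned by a subset of the basis. The \emph{type} of a basis vector is the word $w$ of length $m$ such that $w_i=1$ exactly when the vector lies in $T_i$.
\end{definition}

Given an adapted basis, sums and intersections of the subspaces correspond to unions and intersections of subsets of the basis. Any two subspaces have an adapted basis, but three subspaces need not have one.

\begin{proposition}[Backelin's criterion, {\cite[Ch.~2, Th.~4.1 and Ch.~1, Prop.~7.1]{PP}}]\label{prop:Backelin}
A quadratic algebra is Koszul if and only if, for every $m$, the space $V^{\otimes(m+1)}$ has a basis adapted to $S_1,\dots,S_m$.
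\end{proposition}

The criterion is usually stated for the spaces of relations. The form above follows by passing to dual bases.

\subsection{The Koszul inequalities}

We consider real power series $h(t)=1+t+h_2t^2+h_3t^3+\cdots$, with the topology of coefficientwise convergence. For $J\subseteq\{1,\dots,m\}$, let $h_J$ be the product of the numbers $h_{|I|+1}$ over the maximal intervals $I$ of consecutive integers in $J$. For a word $w$ of length $m$ whose ones occupy the set of positions $J(w)$, put
\[
P(w)=\sum_{J(w)\subseteq J\subseteq\{1,\dots,m\}}(-1)^{|J|-|J(w)|}h_J .
\]
This is a polynomial in the coefficients of $h$. The definition gives $P(\varnothing)=1$, $P(1^m)=h_{m+1}$, $P(\bar w)=P(w)$, and
\begin{equation}\label{eq:split}
P(u0v)+P(u1v)=P(u)P(v)
\end{equation}
for all words $u$ and $v$. The number $P(0^m)$ is the coefficient of $t^{m+1}$ in $1/h(-t)$.

\begin{definition}[The sets $\calO$ and $\calK$]
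The \emph{Koszul inequalities} are the conditions $P(w)\ge0$, where $w$ runs over all words. We denote by $\calO$ the set of series that satisfy them. We denote by $\calK$ the closure of the set of all series $h_A(t)=H_A(t/\dim A_1)$, where $A$ is a Koszul algebra over some field.
\end{definition}

The next statement is due to Polishchuk and Positselski \cite[Ch.~7]{PP}.

\begin{proposition}[Positivity criterion]\label{prop:types}
Let $A$ be a Koszul algebra with $n$ generators, and let $h=h_A$. A basis of $V^{\otimes(m+1)}$ adapted to $S_1,\dots,S_m$ has exactly $n^{m+1}P(w)$ vectors of type $w$. Consequently, $\calK\subseteq\calO$.
\end{proposition}

\begin{proof}
The space $\bigcap_{i\in J}S_i$ has dimension $n^{m+1}h_J$, so the first claim follows by inclusion and exclusion. The second follows since $\calO$ is closed.
\end{proof}

\subsection{One-dependent processes}

A stationary $0$--$1$ process $(\xi_i)_{i\in\mathbb Z}$ is \emph{one-dependent} if $(\xi_i)_{i<0}$ is independent of $(\xi_i)_{i>0}$. Such processes correspond bijectively to elements of $\calO$, the number $P(w)$ being the probability that $\xi_1\cdots\xi_m=w$; see \cite[Ch.~7]{PP} or \cite[Sec.~4]{BDF}. Coefficientwise convergence of series corresponds to weak convergence of processes.

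A \emph{two-block factor} is a process $\xi_i=f(\eta_i,\eta_{i+1})$, where the $\eta_i$ are independent and uniform on $[0,1]$, and $f\colon[0,1]^2\to\{0,1\}$ is measurable. We denote by $\calB\subseteq\calO$ the closure of the set of two-block factors. The processes of PBW algebras are two-block factors, and are dense among them \cite[Ch.~7, Prop.~5.1 and~5.2]{PP}. In particular, $\calB\subseteq\calK$.

\begin{example}\label{ex:quadratic}
The three sets contain the same polynomials of degree at most two. Indeed, let $1+t+\alpha t^2\in\calO$. Then $\alpha=P(1)\ge0$. The series $1/(1-t+\alpha t^2)$ has nonnegative coefficients, so it has a real pole by Pringsheim's theorem, and $\alpha\le1/4$. Our polynomial then corresponds to the two-block factor in which $f$ is the indicator function of a product of two disjoint sets of measure $\sqrt\alpha$.
\end{example}

\section{Koszul algebras satisfy inequalities of Bell type}\label{sec:Bell}

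For $h\in\calO$ and words $u$, $v$ with $P(u)>0$ and $P(v)>0$, we put
\[
P(w\mid u,v)=\frac{P(uwv)}{P(u)P(v)},\qquad
\lambda(u)=\frac{P(u1)}{P(u)},\qquad
\rho(v)=\frac{P(1v)}{P(v)} .
\]
By \eqref{eq:split}, if $w$ is nonempty, then $P(w\mid u,v)$ is the conditional probability of seeing $w$, given that it is preceded by $u$ and followed by $v$.

\begin{theorem}\label{th:Bell}
Let $h\in\calK$, and let $u,u',v,v'$ be words on which $P$ is positive. Then
\begin{equation}\label{eq:Bell}
P(000\mid u,v)+P(010\mid u',v')\ \ge\ \bigl(1-\lambda(u)-\lambda(u')\bigr)_+\bigl(1-\rho(v)-\rho(v')\bigr)_+ .
\end{equation}
\end{theorem}

The proof has two steps. We first represent conditioning on the past $u$ by a subspace that does not depend on the future $v$, and conversely. We then place the subspaces for all four words in one vector space and compare dimensions. The \emph{relative dimension} of a subquotient of a nonzero space $E$ is its dimension divided by $\dim E$.

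\begin{lemma}\label{lm:model}
Let $A$ be a Koszul algebra, and let $h=h_A$. To every word $u$ with $P(u)>0$ one can assign a nonzero finite-dimensional space $E_u$, and subspaces
\[
K_u\subseteq E_u\otimes V,\qquad L_u\subseteq V\otimes E_u
\]
of relative dimensions $\lambda(u)$ and $\rho(u)$, with the following property. For any two such words $u$ and $v$, the space $E_u\otimes V\otimes V\otimes E_v$ has a basis adapted to the three subspaces
\begin{equation}\label{eq:triple}
K_u\otimes V\otimes E_v,\qquad E_u\otimes S\otimes E_v,\qquad E_u\otimes V\otimes L_v ,
\end{equation}
in which the proportion of vectors of type $w\in\{0,1\}^3$ is $P(w\mid u,v)$.
\end{lemma}

\begin{proof}
Let $n=\dim V$, and let $u$ have length $k$. Define subspaces of $V^{\otimes(k+1)}$ by
\[
X_u=\bigcap_{i\colon u_i=1}S_i,\qquad Y_u=X_u\cap\sum_{i\colon u_i=0}S_i ,
\]
where an empty intersection is the whole space. Put $E_u=X_u/Y_u$. The vectors of type $u$ in an adapted basis give a basis of $E_u$, so $\dim E_u=n^{k+1}P(u)>0$ by Proposition~\ref{prop:types}. Let $K_u$ be the image of $(X_u\otimes V)\cap(V^{\otimes k}\otimes S)$ in $E_u\otimes V$, and let $L_u$ be the image of $(V\otimes X_u)\cap(S\otimes V^{\otimes k})$ in $V\otimes E_u$. These definitions involve no choice of basis.

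Now let $v$ have length $l$. By Proposition~\ref{prop:Backelin}, the space
\[
V^{\otimes(k+1)}\otimes V\otimes V\otimes V^{\otimes(l+1)}
\]
has a basis adapted to $S_1,\dots,S_{k+l+3}$. The first $k$ of these subspaces impose conditions on the first block of factors only, and the last $l$ on the last block only. Consider
\[
X=X_u\otimes V\otimes V\otimes X_v,\qquad
Y=Y_u\otimes V\otimes V\otimes X_v+X_u\otimes V\otimes V\otimes Y_v .
\]
The space $X$ is the intersection of the $S_i$ that correspond to the ones of $u$ and $v$. The two summands of $Y$ are the intersections of $X$ with the sums of the $S_i$ that correspond to the zeros of $u$ and of $v$, respectively. Hence
\[
X/Y=E_u\otimes V\otimes V\otimes E_v
\]
has a basis consisting of the classes of the basis vectors of types $uwv$, where $w\in\{0,1\}^3$.

For $j=1,2,3$, the image of $X\cap S_{k+j}$ in $X/Y$ is spanned by the classes with $w_j=1$. By the definitions of $K_u$ and $L_v$, these three images are the subspaces \eqref{eq:triple}. There are $n^{k+l+4}P(uwv)$ classes of type $w$, and $\dim X/Y=n^{k+l+4}P(u)P(v)$. This gives the stated proportions.

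Finally, \eqref{eq:split} shows that the sum of $P(w\mid u,v)$ over the words with $w_1=1$ is $\lambda(u)$, and the sum over the words with $w_3=1$ is $\rho(v)$. These sums are the relative dimensions of $K_u$ and $L_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Bell}]
Both sides of \eqref{eq:Bell} are continuous on the open set of series for which $P$ is positive on the four words. We may therefore assume that $h=h_A$ for a Koszul algebra $A$. Put
\[
F=E_u\otimes E_{u'}\otimes V,\qquad G=V\otimes E_v\otimes E_{v'} .
\]
Tensoring $K_u$ with $E_{u'}$ and $K_{u'}$ with $E_u$, and reordering the factors, we obtain subspaces $K,K'\subseteq F$ of relative dimensions $\lambda(u)$ and $\lambda(u')$. In the same way, $L_v$ and $L_{v'}$ give subspaces $L,L'\subseteq G$ of relative dimensions $\rho(v)$ and $\rho(v')$. Consider the following subspaces of $F\otimes G$:
\[
N=K\otimes G+F\otimes L,\qquad N'=K'\otimes G+F\otimes L',\qquad
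T=E_u\otimes E_{u'}\otimes S\otimes E_v\otimes E_{v'} .
\]

Up to the order of factors, the triple $(K\otimes G,\,T,\,F\otimes L)$ is the triple \eqref{eq:triple} tensored with $E_{u'}\otimes E_{v'}$. By Lemma~\ref{lm:model}, the relative dimension of $(F\otimes G)/(N+T)$ is $P(000\mid u,v)$. The same lemma, applied to $u'$ and $v'$, shows that the relative dimension of $(N'+T)/N'$ is $P(010\mid u',v')$.

There is an exact sequence
\[
\frac{N'+T}{N'}\longrightarrow\frac{F\otimes G}{N+N'}\longrightarrow\frac{F\otimes G}{N+N'+T}\longrightarrow0 ,
\]
in which the third space is a quotient of $(F\otimes G)/(N+T)$. So the relative dimension of the middle space is at most the left hand side of \eqref{eq:Bell}. On the other hand,
\[
\frac{F\otimes G}{N+N'}\cong\frac{F}{K+K'}\otimes\frac{G}{L+L'} ,
\]
and the relative dimension of this tensor product is at least the right hand side of \eqref{eq:Bell}.
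\end{proof}

\begin{remark}
The connection with Bell's theorem is most visible if one keeps a single middle factor $V$ instead of two. The proof of Lemma~\ref{lm:model} then identifies
\[
D(u,v)=P(01\mid u,v)+P(10\mid u,v)
\]
with the relative dimension of $(K+L)/(K\cap L)$, where $K$ and $L$ are now regarded as subspaces of $E_u\otimes E_{u'}\otimes V\otimes E_v\otimes E_{v'}$. This quantity is a metric on subspaces, so on $\calK$ we have
\[
D(u,v)\le D(u,v')+D(u',v')+D(u',v) .
\]
This is one of the inequalities of Clauser, Horne, Shimony and Holt \cite{CHSH}. We shall not use it below.
\end{remark}

\section{Processes of Koszul algebras are not dense}\label{sec:cubic}

In this section we study the series
\begin{equation}\label{eq:cubic}
h(t)=1+t+\alpha t^2+\beta t^3 .
\end{equation}
Those which lie in $\calO$ are the processes without three consecutive ones, constructed in \cite{AGKV}. Part (i) of the next theorem goes back to that paper, and we include a short proof for completeness. Part (ii) is our main result.

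\begin{theorem}\label{th:cubic}
Let $h$ be given by \eqref{eq:cubic}.
\begin{itemize}
\item[\textnormal{(i)}] If $0\le\alpha\le1/4$, then $h\in\calO$ if and only if $0\le\beta\le\alpha/4$.
\item[\textnormal{(ii)}] If $h\in\calK$, then
\[
\beta\le\frac\alpha4-\frac{\alpha^3}{64} .
\]
\end{itemize}
\end{theorem}

Since $h_k=0$ for $k\ge4$, the function $P$ vanishes on every word that contains $111$. This allows us to compute $P$ by a linear recurrence. Put $s(w)=(P(w),P(w1),P(w11))$. Then $s(\varnothing)=(1,\alpha,\beta)$, and if $s(w)=(x,y,z)$, then \eqref{eq:split} gives
\begin{equation}\label{eq:rec}
s(w1)=(y,z,0),\qquad s(w0)=(x-y,\ \alpha x-z,\ \beta x) .
\end{equation}
We prove positivity by exhibiting a cone preserved by both maps. We then find the words to be substituted in \eqref{eq:Bell}.

\begin{lemma}\label{lm:cone}
If $0\le\alpha\le1/4$ and $0\le\beta\le\alpha/4$, then $h\in\calO$.
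\end{lemma}

\begin{proof}
Let $C$ be the set of triples $(x,y,z)$ such that
\[
0\le2z\le y,\qquad 2y\le x,\qquad 2z\le\alpha x .
\]
All coordinates are nonnegative on $C$, and $s(\varnothing)\in C$. If $(x,y,z)\in C$, then clearly $(y,z,0)\in C$. For the second map in \eqref{eq:rec}, we have
\[
0\le2\beta x\le\frac{\alpha x}2\le\alpha x-z,\qquad
2(\alpha x-z)\le\frac x2\le x-y,\qquad
2\beta x\le\frac{\alpha x}2\le\alpha(x-y),
\]
which are the three required conditions. Thus $s(w)\in C$ for every word $w$.
\end{proof}

Define words $u_k$ and $u_k'$, for $k\ge0$, by
\[
u_0=1,\qquad u_k'=u_k00,\qquad u_{k+1}=u_k'1 .
\]

\begin{lemma}\label{lm:words}
Suppose that $h\in\calO$ and $\beta>0$. Then $\alpha>0$, and the number $\gamma=\beta/\alpha$ is at most $1/4$. The function $P$ is positive on all the words $u_k$ and $u_k'$. The sequence $r_k=\lambda(u_k)$ increases to the limit
\[
r=\frac{1-\sqrt{1-4\gamma}}2 ,
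\]
and $p_k=\lambda(u_k')$ satisfies $p_k\ge\alpha/2$ for all $k$.
\end{lemma}

\begin{proof}
Since $h\in\calO$, we have $P(w)\ge P(w1)\ge P(w11)$ for every word $w$. In particular, $1\ge\alpha\ge\beta>0$, so $P(u_0)>0$ and $r_0=\gamma$.

Suppose that $c=P(u_k)>0$. The word $u_k$ ends with a one, so \eqref{eq:rec} gives
\begin{align}
s(u_k)&=c\,(1,\ r_k,\ 0),\notag\\
s(u_k0)&=c\,(1-r_k,\ \alpha,\ \beta),\notag\\
s(u_k')&=c\,\bigl(1-r_k-\alpha,\ \alpha(1-r_k-\gamma),\ \beta(1-r_k)\bigr).\label{eq:state}
\end{align}
The second line shows that $1-r_k\ge\alpha>0$. Hence the last coordinate of $s(u_k')$ is positive, and therefore so are the other two. This proves that $P(u_k')>0$, that $P(u_{k+1})>0$, and that $r_k<1-\gamma$. It also gives
\[
r_{k+1}=\varphi(r_k),\qquad\text{where}\quad
\varphi(x)=\frac{\gamma(1-x)}{1-x-\gamma}=\gamma+\frac{\gamma^2}{1-x-\gamma} .
\]

The function $\varphi$ is increasing for $x<1-\gamma$, and $r_1>\gamma=r_0$, so the sequence $r_k$ is increasing. From $r_{k+1}\le1$ we get $1-r_k-\gamma\ge\gamma^2$. Thus the sequence converges to a fixed point of $\varphi$, that is, to a root of $x(1-x)=\gamma$. It follows that $\gamma\le1/4$. The smaller root $r$ satisfies $r_0=\gamma\le r\le1/2<1-\gamma$. By induction $r_k\le r$ for all $k$, so the limit is $r$.

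Finally, \eqref{eq:state} gives
\begin{equation}\label{eq:q}
r_{k+1}p_k=\frac{P(u_k'11)}{P(u_k')}=\frac{\beta(1-r_k)}{1-r_k-\alpha}\ge\beta ,
\end{equation}
and so $p_k\ge\beta/r=\alpha(1-r)\ge\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cubic}]
Part (i) follows from Lemmas~\ref{lm:cone} and~\ref{lm:words}, together with $\beta=P(11)$.

For part (ii), let $h\in\calK$. Then $h\in\calO$, so $0\le\beta\le\alpha\le1$. The claim is clear for $\beta=0$, and we assume that $\beta>0$. For any words $u$ and $v$, equation \eqref{eq:split} and the vanishing of $P(u111v)$ give
\begin{align*}
P(u010v)&=\alpha P(u)P(v)-P(u11)P(v)-P(u)P(11v),\\
P(u000v)&=P(u0)P(0v)-P(u010v).
\end{align*}
Take $u=u_k$ and $u'=u_k'$, and let $v=\bar u_k$ and $v'=\bar u_k'$ be the reversed words. As $P$ is invariant under reversal, we have $\lambda(u)=\rho(v)=r_k$ and $\lambda(u')=\rho(v')=p_k$. Using $P(u_k11)=0$ and the first equality in \eqref{eq:q}, we find
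\begin{equation}\label{eq:values}
P(000\mid u,v)=(1-r_k)^2-\alpha,\qquad P(010\mid u',v')=\alpha-2r_{k+1}p_k .
\end{equation}
Theorem~\ref{th:Bell} therefore says that
\[
(1-r_k)^2-2r_{k+1}p_k\ \ge\ (1-r_k-p_k)_+^2 .
\]

Since $r_{k+1}\ge r_k$, the function
\[
g(p)=(1-r_k)^2-2r_kp-(1-r_k-p)_+^2
\]
is nonnegative at $p=p_k$. This function is concave and vanishes at $p=0$, and $0<\alpha/2\le p_k$. Hence $g(\alpha/2)\ge0$. As $\alpha/2\le1/2\le1-r_k$, we have
\[
g(\alpha/2)=\frac\alpha2\Bigl(2-4r_k-\frac\alpha2\Bigr),
\]
so $1-2r_k\ge\alpha/4$. Letting $k\to\infty$, we obtain $\sqrt{1-4\beta/\alpha}\ge\alpha/4$, which is the required inequality.
\end{proof}

\begin{corollary}\label{cor:main}\leavevmode
\begin{itemize}
\item[\textnormal{(i)}] For every $0<\alpha\le1/4$, the series $1+t+\alpha t^2+\frac\alpha4t^3$ defines a stationary one-dependent process which is not a limit of processes of Koszul algebras. In particular, $\calK\ne\calO$.
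\item[\textnormal{(ii)}] Let $B$ be a Koszul algebra of global dimension at most three, and let $1,n,a,b$ be the Betti numbers of its trivial module. Then $b\le na/4-a^3/(64n^3)$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is immediate from Theorem~\ref{th:cubic}. In part (ii), the dual algebra $B^!$ is Koszul with Hilbert series $1+nt+at^2+bt^3$, and the theorem applies with $\alpha=a/n^2$ and $\beta=b/n^3$.
\end{proof}

By Example~\ref{ex:quadratic}, the degree three in part (i) cannot be lowered.

\begin{example}
The polynomial $1+4t+4t^2+4t^3$ normalises to $\alpha=1/4$, $\beta=1/16$. Here $r_k=\frac{2k+1}{4k+4}$ and $p_k=\frac14$. Take $k=3$, so that $u=1001001001$ and $u'=100100100100$. By \eqref{eq:values}, the left hand side of \eqref{eq:Bell} is $\frac{17}{256}+\frac1{40}$. The right hand side is
\[
\Bigl(\frac5{16}\Bigr)^2=\frac{17}{256}+\frac1{32} .
\]
So this polynomial is separated from $\calK$ by a single inequality, which involves only $h_2,\dots,h_{28}$.
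\end{example}

\begin{remark}
Requiring the Koszul inequalities to be strict does not make them sufficient. Take a process outside $\calK$, and flip each of its values independently with a small probability $\varepsilon>0$. The new process is stationary and one-dependent, and gives positive probability to every word. Since $\calK$ is closed, it still lies outside $\calK$ when $\varepsilon$ is small enough.
\end{remark}

\section{Processes of Koszul algebras need not be limits of two-block factors}\label{sec:block}

In view of Corollary~\ref{cor:main}, one could expect that $\calK=\calB$. We show that this also fails for cubic polynomials. For $0<\alpha\le2/9$, let $\omega_\alpha\in(0,1/3]$ be the smaller root of $\omega(1-\omega)=\alpha$. For $\alpha>2/9$, put $\omega_\alpha=1/3$.

\begin{theorem}\label{th:block}
For every $0<\alpha\le1/4$, we have
\[
\beta_\calB(\alpha)\le\frac{\omega_\alpha(1-\omega_\alpha)^2}{4}<\beta_\calK(\alpha) .
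\]
\end{theorem}

The two-block factors among the processes \eqref{eq:cubic} were determined in \cite{AGKV}. We need the upper bound for their limits as well, so we prove it in that form.

\begin{lemma}\label{lm:block}
If $1+t+\alpha t^2+\beta t^3\in\calB$ and $\alpha>0$, then $\beta\le\omega_\alpha(1-\omega_\alpha)^2/4$.
\end{lemma}

\begin{proof}
Consider an arbitrary two-block factor, given by a function $f$, and let $h_k$ be the coefficients of its series. We regard $f$ as a directed graph on $[0,1]$, with in-degree $i(y)=\int f(x,y)\,dx$ and out-degree $o(x)=\int f(x,y)\,dy$. Then
\[
h_2=\iint f(x,y)\,dx\,dy,\qquad h_3=\int i(x)o(x)\,dx,\qquad h_4=\iint i(x)f(x,y)o(y)\,dx\,dy .
\]
Choose $\varepsilon>0$ with $h_4\le\varepsilon^3$, and put $I=\{i\ge\varepsilon\}$ and $O=\{o\ge\varepsilon\}$. Delete the edges $(x,y)$ with $x\notin O$, those with $y\notin I$, and those in $I\times O$. Each of these three sets of edges has measure at most $\varepsilon$, so $h_3$ decreases by at most $6\varepsilon$. Denote the new degrees by $i'$ and $o'$.

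Let $\omega$ be the measure of $I\cap O$. The product $i'o'$ vanishes outside $I\cap O$. For a point of $I\cap O$, the remaining incoming edges start in $O\setminus I$, and the remaining outgoing edges end in $I\setminus O$. So $i'+o'\le1-\omega$ on $I\cap O$, and no remaining edge has both ends in that set. Using $4i'o'\le(i'+o')^2$, we get
\[
h_3-6\varepsilon\le\int_{I\cap O}i'o'\le\frac{1-\omega}4\int_{I\cap O}(i'+o')\le\frac{1-\omega}4\min\bigl(h_2,\ \omega(1-\omega)\bigr).
\]

Apply this to a sequence of two-block factors converging to the given series. We may let $\varepsilon\to0$. After passing to a subsequence, we find $\omega\in[0,1]$ such that
\[
4\beta\le(1-\omega)\min\bigl(\alpha,\ \omega(1-\omega)\bigr).
\]
The function $\omega(1-\omega)^2$ increases on $[0,1/3]$ and attains its maximum on $[0,1]$ at $1/3$. This proves the claim if $\omega\le\omega_\alpha$ or $\alpha>2/9$. In the remaining case, $4\beta\le(1-\omega_\alpha)\alpha=\omega_\alpha(1-\omega_\alpha)^2$.
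\end{proof}

To exceed this bound, we use three subspaces that have no adapted basis. We arrange them so that no tensor factor is ever constrained by more than two of them at once.

\begin{lemma}\label{lm:algebras}
Let $a,b,c$ be positive integers, and let $e$ be an integer with $0\le e\le a^2$. Over every field there is a Koszul algebra with Hilbert series
\[
1+(2a+b+2c)\,t+\bigl(2b(a+c)+2ac+e\bigr)t^2+\bigl(b(a+c)^2+a^2c\bigr)t^3 .
\]
\end{lemma}

\begin{proof}
Take spaces $U$, $W$, $Z$, $Q$ of dimensions $a$, $b$, $a$, $c$, respectively. Put $M=Q\oplus Q$, and let $Q_1,Q_2,Q_3\subset M$ be the two summands and the diagonal. Any two of these three subspaces have zero intersection. Fix bases of $U$, $W$ and $Z$, and call the lines spanned by their elements \emph{letters}. Let $\Gamma\subseteq U\otimes Z$ be a sum of $e$ distinct tensor products of letters. We define the algebra $A$ by $V=U\oplus W\oplus Z\oplus M$ and
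\[
S=\bigl((U\oplus Q_1)\otimes W\bigr)\oplus\bigl(W\otimes(Z\oplus Q_2)\bigr)\oplus(U\otimes Q_3)\oplus(Q_3\otimes Z)\oplus\Gamma .
\]
The dimensions of $A_1$ and $A_2$ are as stated.

The space $V^{\otimes(m+1)}$ is the direct sum of the subspaces $D=D_0\otimes\dots\otimes D_m$, where each $D_j$ is either a letter or $M$. Each $S_i$ is the direct sum of its intersections with these subspaces. If $D_{i-1}$ and $D_i$ are both letters or both equal to $M$, then $S_i\cap D$ is $0$ or $D$. If exactly one of them is $M$, then $S_i\cap D$ is obtained from $D$ by replacing that factor by one of $0,Q_1,Q_2,Q_3$. Thus each factor $M$ of $D$ carries at most two subspaces, one for each of its neighbours. Choose a basis of that factor adapted to them. The tensor products of these bases, taken for all $D$, form a basis adapted to $S_1,\dots,S_m$. By Proposition~\ref{prop:Backelin}, the algebra $A$ is Koszul.

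Let us compute $S_1\cap\dots\cap S_m\cap D$ for $m\ge2$. It vanishes if an interior factor of $D$ is a letter of $U$ or $Z$, because $U$ never occurs in $S$ as a second factor, and $Z$ never as a first one. Suppose that an interior factor is $M$. Its left neighbour imposes $Q_3$ if it lies in $U$, imposes $Q_2$ if it lies in $W$, and imposes $0$ otherwise. Its right neighbour imposes $Q_3$ if it lies in $Z$, imposes $Q_1$ if it lies in $W$, and imposes $0$ otherwise. So the intersection vanishes unless the neighbours lie in $U$ and $Z$, respectively. For $m=2$, this gives
\[
A_3^*=\bigl((U\oplus Q_1)\otimes W\otimes(Z\oplus Q_2)\bigr)\oplus(U\otimes Q_3\otimes Z),
\]
which has the stated dimension. For $m=3$, both interior factors would have to be letters of $W$. Since $S\cap(W\otimes W)=0$, we get $A_4=0$.
\end{proof}

\begin{example}
For $a=b=c=1$ and $e=0$, we obtain a Koszul algebra with Hilbert series $1+5t+6t^2+5t^3$. It has $\beta=1/25$, whereas Lemma~\ref{lm:block} gives $\beta\le1/27$ for every cubic polynomial in $\calB$.
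\end{example}

\begin{proof}[Proof of Theorem~\ref{th:block}]
The first inequality is Lemma~\ref{lm:block}. For the second, normalise the series of Lemma~\ref{lm:algebras}, writing $n=2a+b+2c$, $p=b/n$, $q=c/n$ and $\delta=e/n^2$. Since $\calK$ is closed, it contains the series \eqref{eq:cubic} with
\begin{equation}\label{eq:family}
\alpha=p(1-p)+q(1-p-2q)+\delta,\qquad 4\beta=p(1-p)^2+q(1-p-2q)^2
\end{equation}
for all real $p,q>0$ with $p+2q<1$, and all $0\le\delta\le(1-p-2q)^2/4$.

Suppose that $2/9<\alpha\le1/4$. Take $p=1/3$ and a small $q>0$. The first equation in \eqref{eq:family} determines a number $\delta\in[0,1/36]$, which lies in the allowed range. The second equation gives $\beta>1/27$, as required.

Suppose now that $\alpha\le2/9$, and put $\omega=\omega_\alpha$ and $\delta=0$. Since $1-2\omega\ne0$, the first equation in \eqref{eq:family} has a smooth solution $p=p(q)$ near $q=0$, with
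\[
p(0)=\omega,\qquad p'(0)=-\frac{1-\omega}{1-2\omega} .
\]
Along this solution, the value of $4\beta$ at $q=0$ is $\omega(1-\omega)^2$, and its derivative there is
\[
(1-\omega)(1-3\omega)\,p'(0)+(1-\omega)^2=\frac{\omega(1-\omega)^2}{1-2\omega}>0 .
\]
A small $q>0$ therefore gives $4\beta>\omega(1-\omega)^2$.
\end{proof}

\begin{remark}
We have not determined the function $\beta_\calK$. Theorem~\ref{th:cubic} and the choice $q=p/3$, $\delta=0$ in \eqref{eq:family} give
\[
\frac{\alpha^3}{64}\ \le\ \frac\alpha4-\beta_\calK(\alpha)\ \le\ \frac{7}{32}\alpha^2+O(\alpha^3)\qquad\text{as }\alpha\to0 ,
\]
and we do not know the true order of this difference.
\end{remark}

\end{document}
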